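\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\allowdisplaybreaks
\begin{document}
\title{Entropic optimal transport for costs with a flat point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entropic regularization of optimal transport for the cost
$|x-y|^{p}$, $1<p<+\infty$, and for other convex costs whose Hessian behaves
like $|x-y|^{p-2}$. For all marginals with finite entropy and finite moments of
order $p$ we expand the regularized cost up to an error $o(\e)$. The
coefficient of $\e\log(1/\e)$ is $d/2$ on the mass that moves and $d/p$ on the
mass at rest, and terms of intermediate size may appear. We also find the
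suboptimality and the limiting fluctuations of the regularized plans. No
regularity of the densities or of the optimal map is assumed.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu=f\,dx$ and $\nu=g\,dy$ be probability measures on $\R^{d}$, let $\Phi$
be a convex function, and for every $\e\geqslant0$ let
\[
\mathcal{C}_{\e}=\inf_{\gamma}\left\{\int\Phi(x-y)\,d\gamma(x,y)
+\e\KL(\gamma|\mu\otimes\nu)\right\}.
\]
The infimum is over all plans $\gamma$ with marginals $\mu$ and $\nu$, and $\KL$
is the relative entropy. Thus $\mathcal{C}_{0}$ is the optimal transport cost,
and $\mathcal{C}_{\e}$ is the quantity computed by Sinkhorn's algorithm (see
\cite{Cu}). A basic problem is to describe the bias
$\mathcal{C}_{\e}-\mathcal{C}_{0}$ as $\e\rightarrow0$.

For $\Phi(z)=|z|^{2}/2$, under various assumptions on the marginals,
\begin{equation}
\mathcal{C}_{\e}=\mathcal{C}_{0}-\frac{d}{2}\e\log(2\pi\e)
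-\frac{\e}{2}\left(\Ent(\mu)+\Ent(\nu)\right)+o(\e),
\label{quadratic}
\end{equation}
where $\Ent(\mu)=\int f\log f$. See \cite{ADPZ}, \cite{EMR}, \cite{CT}. Pal
\cite{Pal} extended this expansion to other convex costs, assuming that the
problem is non-degenerate and that the optimal map is regular. Carlier, Pegon
and Tamanini \cite{CPT} proved that
\begin{equation}
\mathcal{C}_{\e}=\mathcal{C}_{0}+\frac{d}{2}\e\log\frac{1}{\e}+O(\e)
\label{twisted}
\end{equation}
for bounded densities with compact support and for $C^{2}$ costs with invertible
mixed Hessian. Upper bounds for more general costs are in \cite{CPT} and
\cite{EN}. Malamut and Sylvestre \cite{MS} separated the contributions of the
cost and of the entropy.

The cost $|z|^{p}$, which defines the Wasserstein distance of order $p$, is not
covered by these expansions when $p\neq2$, because its Hessian vanishes or
blows up at the origin. One cannot avoid this point, since an optimal map may
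leave part of the mass at rest and may move the remainder by arbitrarily small
amounts. In fact (\ref{twisted}) fails for $\mu=\nu$, where the natural
coefficient is $d/p$, as in rate distortion theory (see \cite{LZ}). The mass at
rest also appears in the expansion of Di Marino and Louet \cite{DL} for $p=d=1$.
As far as we know, for $p>1$, $p\neq2$, and general marginals, not even the
coefficient of $\e\log(1/\e)$ has been determined. Here we obtain the analogue
of (\ref{quadratic}) for every $p>1$ in every dimension.

We work in the coordinates $x+y$ and $x-y$ of Minty \cite{Mi}. They were applied
to non-degenerate costs in \cite{MPW}, and to lower bounds for
$\mathcal{C}_{\e}$ in \cite{CPT}. We also use a version of the block
approximation of \cite{CDPS}. Two facts allow us to cross the flat point. First,
in Minty's coordinates the optimal plan is a Lipschitz graph, uniformly up to
the diagonal. Second, only a small set of points can be sent almost optimally
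to two very different distances.

In what follows $0<\e<1$. The positive constants $c$ and $C$ may depend on $d$,
$\Phi$, $\mu$, $\nu$, and further dependence is shown by a subscript. We write
$A\approx B$ when $cB\leqslant A\leqslant CB$.

\section{Statements of the results}

We consider the following costs.

\begin{definition}
Let $p>1$. We say that $\Phi\in\mathcal{S}_{p}$ if
$\Phi\in C^{1}(\R^{d})\cap C^{2}(\R^{d}\setminus\{0\})$ is even, $\Phi(0)=0$,
and all the eigenvalues of $\nabla^{2}\Phi(z)$ are $\approx|z|^{p-2}$ for
$z\neq0$.
\end{definition}

This is a global, second order version of the notion of isolated flat point of
order $p$ in \cite{BCGGT}. The class contains $|z|^{p}$, and the $p$-th power of
every norm whose unit sphere is $C^{2}$ with positive curvature.

We always assume that $\Phi\in\mathcal{S}_{p}$ and that
\begin{equation}
\int\left(|x|^{p}+|\log f(x)|\right)d\mu(x)
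+\int\left(|y|^{p}+|\log g(y)|\right)d\nu(y)<+\infty.
\label{hyp}
\end{equation}
There is then a unique optimal plan $\gamma_{0}$, and it is induced by a map $T$
(see \cite{GM}; this also follows from Lemma \ref{Lemma porous} below). Put
\[
m=\mu\{x:T(x)=x\},\qquad\alpha=\frac{d}{2}(1-m)+\frac{d}{p}m,
\]
and
\[
V_{\e}(z)=\int_{\R^{d}}\exp\left(-\frac{\Phi(z+h)-\Phi(z)
-\nabla\Phi(z)\cdot h}{\e}\right)dh.
\]

\begin{theorem}
\label{Theorem A}As $\e\rightarrow0$,
\[
\mathcal{C}_{\e}=\mathcal{C}_{0}-\e\int\log V_{\e}(x-T(x))\,d\mu(x)
-\frac{\e}{2}\left(\Ent(\mu)+\Ent(\nu)\right)+o(\e).
\]
\end{theorem}

For the quadratic cost $V_{\e}=(2\pi\e)^{d/2}$, and this is (\ref{quadratic}).
In general we shall see that
\begin{equation}
V_{\e}(z)\approx\e^{d/2}\left(|z|+\e^{1/p}\right)^{d(1-p/2)},
\label{size V}
\end{equation}
and this gives more explicit statements.

\begin{corollary}
\label{Corollary}1) We have
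\[
\lim_{\e\rightarrow0}\frac{\mathcal{C}_{\e}-\mathcal{C}_{0}}{\e\log(1/\e)}=\alpha.
\]

2) Let $\Phi(z)=|z|^{p}$, and assume that $\log|x-T(x)|$ is $\mu$-integrable on
$\{T(x)\neq x\}$. Then
\[
\mathcal{C}_{\e}=\mathcal{C}_{0}+\alpha\e\log\frac{1}{\e}+\beta\e+o(\e),
\]
where, denoting by $\omega_{d}$ the volume of the unit ball,
\begin{align*}
\beta & =\frac{1-m}{2}\log\frac{p^{d}(p-1)}{(2\pi)^{d}}
+\frac{d(p-2)}{2}\int_{\{T(x)\neq x\}}\log|x-T(x)|\,d\mu(x)\\
& \quad-m\log\left(\omega_{d}\,\Gamma(1+d/p)\right)
-\frac{1}{2}\left(\Ent(\mu)+\Ent(\nu)\right).
\end{align*}
\end{corollary}

When $p\neq2$ the assumption in 2) cannot be dropped, even for smooth densities.
Let $d=1$, let $\mu$ be Lebesgue measure on $(0,1)$, and let $\nu$ be its image
under $T(x)=x+e^{-1/x}$. This map is increasing, hence optimal, and $m=0$. By
Theorem \ref{Theorem A} and (\ref{size V}),
\[
\mathcal{C}_{\e}=\mathcal{C}_{0}+\frac{1}{2}\e\log\frac{1}{\e}
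-\frac{p-2}{2}\,\e\log\log\frac{1}{\e}+O(\e).
\]

The next theorem shows that these intermediate terms affect only the entropy.
Let $\gamma_{\e}$ be the unique minimizer in the definition of $\mathcal{C}_{\e}$.

\begin{theorem}
\label{Theorem B}Assume also that $\Phi$ is homogeneous of degree $p$.

1) We have
\[
\int\Phi(x-y)\,d\gamma_{\e}(x,y)=\mathcal{C}_{0}+\alpha\e+o(\e).
\]

2) Let $(x,y)$ have law $\gamma_{\e}$, and let
\[
\xi_{\e}=\left\{
\begin{array}{ll}
\e^{-1/2}(y-T(x)) & \text{if }T(x)\neq x,\\
\e^{-1/p}(y-x) & \text{if }T(x)=x.
\end{array}
\right.
\]
Then $(x,\xi_{\e})$ converges in law to a pair $(x,\xi)$. Given $x$ with
$T(x)\neq x$, the vector $\xi$ is a centered Gaussian with covariance
\[
\nabla T(x)\left[\nabla^{2}\Phi(x-T(x))\right]^{-1},
\]
where $\nabla T$ is the approximate differential. Given $x$ with $T(x)=x$, the
vector $\xi$ has density proportional to $e^{-\Phi}$.
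\end{theorem}

Our arguments do not apply to $p=1$, nor to costs such as $\sum_{j}|z_{j}|^{p}$
whose Hessian degenerates along hyperplanes.

\section{Estimates for the duality gap}

We begin with the cost. Put
\[
N(z,h)=|h|^{2}(|z|+|h|)^{p-2},\qquad
r_{\e}(z)=\e^{1/2}\left(|z|+\e^{1/p}\right)^{1-p/2}.
\]

\begin{lemma}
\label{Lemma cost}1) Both $\Phi(z+h)-\Phi(z)-\nabla\Phi(z)\cdot h$ and
$(\nabla\Phi(z+h)-\nabla\Phi(z))\cdot h$ are $\approx N(z,h)$. Moreover
$|\nabla\Phi(z+h)-\nabla\Phi(z)|\leqslant CN(z,h)/|h|$.

2) We have
\[
c(|h|-1)\leqslant\e^{-1}N(z,r_{\e}(z)h)\leqslant C(1+|h|)^{p+2}.
\]

3) The function $r_{\e}$ is Lipschitz, uniformly in $\e$, and
\[
r_{\e}(z)\leqslant|z|+1,\qquad
r_{\e}(z)\leqslant C(1+|h|)^{C}\,r_{\e}(z+r_{\e}(z)h).
\]

4) We have $V_{\e}\approx r_{\e}^{d}$, and locally uniformly in $z\neq0$,
\[
V_{\e}(z)=(1+o(1))(2\pi\e)^{d/2}\left(\det\nabla^{2}\Phi(z)\right)^{-1/2}.
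\]
\end{lemma}

\begin{proof}
Since $p>1$, the integrals over $0<t<1$ of $|z+th|^{p-2}$ and of
$(1-t)|z+th|^{p-2}$ are $\approx(|z|+|h|)^{p-2}$. So 1) follows from Taylor's
formula.

Let $s=|z|+\e^{1/p}$ and $r=r_{\e}(z)=s(\e^{1/p}/s)^{p/2}$. Then $r\leqslant s$,
and $r\geqslant2^{-p/2}s$ if $|z|\leqslant s/2$. Hence $|z|+r\approx s$, and
$N(z,h)\approx\e$ when $|h|=r$. Since $N(z,th)/N(z,h)$ lies between $t^{2}$ and
$t^{p}$ for $t>0$, we obtain 2).

The Lipschitz constant of $r_{\e}$ is at most $|1-p/2|$. Let
$s'=|z+rh|+\e^{1/p}$, so that $s'\leqslant s(1+|h|)$. If $r|h|\leqslant s/2$,
then $s'\geqslant s/2$. Otherwise $(s/\e^{1/p})^{p/2}\leqslant2|h|$, and
$s'\geqslant\e^{1/p}\geqslant s(2|h|)^{-2/p}$. This proves 3).

Finally, 4) follows from 1) and 2) by the substitution $h\mapsto rh$ and
dominated convergence.
\end{proof}

By Kantorovich duality (see \cite[Theorem 5.10]{Vi}) there are Borel functions
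$a\in L^{1}(\mu)$ and $b\in L^{1}(\nu)$, with values in $[-\infty,+\infty)$, such
that the duality gap
\[
D(x,y)=\Phi(x-y)-a(x)-b(y)
\]
is non-negative everywhere and vanishes almost everywhere for every optimal
plan. Hence
\begin{equation}
\frac{\mathcal{C}_{\e}-\mathcal{C}_{0}}{\e}=\min_{\gamma}\mathcal{F}_{\e}(\gamma),
\qquad
\mathcal{F}_{\e}(\gamma)=\frac{1}{\e}\int D\,d\gamma+\KL(\gamma|\mu\otimes\nu).
\label{functional}
\end{equation}
In the next lemma $w=x+y$, $z=x-y$, and similarly for primed variables.

\begin{lemma}
\label{Lemma Minty}1) If $D(x,y)=D(x',y')=0$, then
\[
|z-z'|\leqslant C|w-w'|,\qquad D(x,y')\leqslant CN(z,w-w').
\]

2) For every $w$ and $\e$ there exists $z_{0}$ such that, for all
$z=z_{0}+r_{\e}(z_{0})h$,
\[
r_{\e}(z)^{-d}\exp\left(-\frac{1}{4\e}
D\left(\frac{w+z}{2},\frac{w-z}{2}\right)\right)
\leqslant Cr_{\e}(z_{0})^{-d}e^{-c|h|}.
\]
If $w=x_{0}+y_{0}$ with $D(x_{0},y_{0})=0$, one can take $z_{0}=x_{0}-y_{0}$.
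\end{lemma}

\begin{proof}
Let $\Delta(z,h)=\Phi(z+h)+\Phi(z-h)-2\Phi(z)\approx N(z,h)$, and let
$\bar{z}=(z+z')/2$. The vectors $x-y'$ and $x'-y$ are $\bar{z}\pm(w-w')/2$. So,
whenever $D(x,y)$ and $D(x',y')$ are finite,
\begin{multline}
D(x,y)+D(x',y')-D(x,y')-D(x',y)\\
=\Delta\left(\bar{z},\frac{z-z'}{2}\right)
-\Delta\left(\bar{z},\frac{w-w'}{2}\right).
\label{cross}
\end{multline}
Under the assumption in 1) this gives
$N(\bar{z},z-z')\leqslant CN(\bar{z},w-w')$. Since $N(\bar{z},h)$ depends only on
$|h|$ and $N(\bar{z},h)/|h|$ is increasing in $|h|$, the first inequality
follows. It implies $N(\bar{z},w-w')\approx N(z,w-w')$, and then (\ref{cross})
gives the second one.

For 2), fix $w$ and write $D(z)=D((w+z)/2,(w-z)/2)$. We may assume that this
function is not identically $+\infty$. Choose $z_{0}$ with
$D(z_{0})\leqslant\inf D+\e$. By (\ref{cross}) with $w'=w$,
\[
2D(z)+\e\geqslant D(z)+D(z_{0})\geqslant cN(z_{0},z-z_{0})\geqslant c\e(|h|-1).
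\]
It remains to apply point 3) of Lemma \ref{Lemma cost}.
\end{proof}

We now show that few points have two distant, almost optimal destinations. The
sets below are projections of Borel sets, hence they are Lebesgue measurable.

\begin{lemma}
\label{Lemma porous}Let $s>0$, $0<\lambda<1$ and $\tau\geqslant0$. Let $S$ be the
set of all $x$ for which there exist $z_{1},z_{2}$ with
\[
|z_{j}|\leqslant s,\qquad|z_{1}-z_{2}|\geqslant\lambda s,\qquad
D(x,x-z_{j})\leqslant\tau\qquad(j=1,2).
\]
Then for every unit cube $Q$,
\[
|S\cap Q|\leqslant C_{\lambda}\tau\left(s^{-p}+s^{1-p}\right).
\]
\end{lemma}

\begin{proof}
Let $\eta=\eta(\lambda)>0$ be small. After splitting $S$ into at most
$C_{\lambda}$ parts, we may assume that $|z_{j}-c_{j}|\leqslant\eta s$, where
$c_{1},c_{2}$ are fixed, $|c_{j}|\leqslant s$ and
$|c_{1}-c_{2}|\geqslant\lambda s$. Let $e=(c_{1}-c_{2})/|c_{1}-c_{2}|$. By point
1) of Lemma \ref{Lemma cost}, if $\eta$ is small enough, then
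\[
(\nabla\Phi(u_{1})-\nabla\Phi(u_{2}))\cdot e\geqslant c_{\lambda}s^{p-1}
\qquad\text{whenever }|u_{j}-c_{j}|\leqslant2\eta s.
\]
Suppose that $x$ and $x'=x+te$ belong to $S$, with $0<t\leqslant\eta s$, and let
$z_{j}$, $z_{j}'$ be the corresponding vectors. Put $y=x-z_{2}$ and
$y'=x'-z_{1}'$. Then
\begin{align*}
2\tau & \geqslant D(x,y)+D(x',y')-D(x,y')-D(x',y)\\
& =\left[\Phi(z_{1}')-\Phi(z_{1}'-te)\right]
-\left[\Phi(z_{2}+te)-\Phi(z_{2})\right]\geqslant c_{\lambda}s^{p-1}t.
\end{align*}
So every segment parallel to $e$ of length $\eta s$ meets $S$ in a set of length
at most $C_{\lambda}\tau s^{1-p}$. The lemma follows from Fubini's theorem.
\end{proof}

Taking $\tau=0$, we see that for almost every $x$ the function $D(x,\cdot)$ has at
most one zero. Since $\Phi$ is even, the same holds with $x$ and $y$
interchanged. So $\gamma_{0}$ is carried by a Borel set of pairs $(x,y)$ such that
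$y$ is the only zero of $D(x,\cdot)$ and $x$ is the only zero of $D(\cdot,y)$. By
Lemma \ref{Lemma Minty} this set has the form $\{(X(w),Y(w)):w\in W\}$, where
\[
X(w)=\frac{w+\zeta(w)}{2},\qquad Y(w)=\frac{w-\zeta(w)}{2},
\]
and $\zeta$ is a Lipschitz map, which we extend to $\R^{d}$. The maps $X$ and $Y$
are injective on $W$, and $T(X(w))=Y(w)$.

Let $\theta$ be the law of $x+y$ under $\gamma_{0}$. For Borel sets $A\subset W$ we
have $\theta(A)=\mu(X(A))=\nu(Y(A))$. By the area formula $\theta$ has a density,
also denoted by $\theta$, which on $W$ is given by
\begin{equation}
\theta=f(X)J_{X}=g(Y)J_{Y},\qquad
J_{X}=|\det\nabla X|,\quad J_{Y}=|\det\nabla Y|.
\label{jacobian}
\end{equation}
Let $W_{0}=W\cap\{\zeta=0\}$ and $W_{1}=W\setminus W_{0}$. After discarding a
$\theta$-null set, we may assume that at every point of $W_{i}$ the map $\zeta$ is
differentiable, (\ref{jacobian}) holds with $0<\theta<+\infty$, and $W_{i}$ has
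Lebesgue density one. In particular $\nabla X$ and $\nabla Y$ are invertible on
$W$, and both are equal to $I/2$ on $W_{0}$.

The next lemma compares the scale $r_{\e}$ of an almost optimal displacement with
the scale of the optimal one. From now on $\rho(x)=(1+|x|)^{-d-1}$.

\begin{lemma}
\label{Lemma scale}For $x\in X(W)$ let
\[
\Lambda_{\e}(x)=\sup_{y}\frac{r_{\e}(x-y)}{r_{\e}(x-T(x))}
\exp\left(-\frac{D(x,y)}{2d\e}\right).
\]
Then
\[
\lim_{M\rightarrow+\infty}\sup_{\e}
\int_{\{\Lambda_{\e}>M\}}\log\Lambda_{\e}\,d\mu=0.
\]
\end{lemma}

\begin{proof}
Let $\ell=|1-p/2|$. If $\ell=0$, then $\Lambda_{\e}=1$. Assume $\ell>0$ and
$\Lambda_{\e}(x)>t>2^{\ell}$. Choose $y$ such that the expression in the supremum
exceeds $t$, and put $z_{1}=x-T(x)$, $z_{2}=x-y$, $s=\max(|z_{1}|,|z_{2}|)$. The
ratio $r_{\e}(z_{2})/r_{\e}(z_{1})$ is always at most $(1+s\e^{-1/p})^{\ell}$, and
it is at most $2^{\ell}$ if $\min(|z_{1}|,|z_{2}|)\geqslant s/2$. Hence
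$2^{k-1}<s\e^{-1/p}\leqslant2^{k}$ for some $k\geqslant1$, and
\[
t<2^{(k+1)\ell},\qquad|z_{1}-z_{2}|\geqslant2^{k-2}\e^{1/p},\qquad
D(x,y)\leqslant Ck\e.
\]
Apply Lemma \ref{Lemma porous} at the scale $2^{k}\e^{1/p}$, with $\lambda=1/4$ and
$\tau=Ck\e$. For some $\sigma>0$ and every unit cube $Q$ we obtain
\[
|\{\Lambda_{\e}>t\}\cap Q|\leqslant
C\sum_{2^{(k+1)\ell}>t}k2^{-k(p-1)}\leqslant Ct^{-2\sigma}.
\]
Therefore, for large $M$,
\[
\int_{\{\Lambda_{\e}>M\}}\Lambda_{\e}^{\sigma}\rho\,dx\leqslant CM^{-\sigma}.
\]
The inequality $u\log v\leqslant u\log^{+}u+v$ gives
\[
\sigma f\log\Lambda_{\e}\leqslant f\log^{+}(f/\rho)+\Lambda_{\e}^{\sigma}\rho.
\]
By (\ref{hyp}) the function $f\log^{+}(f/\rho)$ is integrable. Since
$\{\Lambda_{\e}>M\}$ has $\rho\,dx$-measure at most $CM^{-\sigma}$, the lemma
follows.
\end{proof}

The last lemma describes the gap near the optimal plan. For $w,w'\in W$ put
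$E(w,w')=D(X(w),Y(w'))$. Define
\[
q_{w}(u)=\left\{
\begin{array}{ll}
\Phi(u/2) & \text{if }w\in W_{0},\\
\frac{1}{2}A(w)u\cdot u & \text{if }w\in W_{1},
\end{array}
\right.
\]
where $A(w)=\nabla Y(w)^{T}\,\nabla^{2}\Phi(\zeta(w))\,\nabla X(w)$.

\begin{lemma}
\label{Lemma blowup}Let $w\in W_{i}$, $L>0$ and $r=r_{\e}(\zeta(w))$. As
$\e\rightarrow0$,
\begin{equation}
E(w_{1},w_{2})=q_{w}(w_{1}-w_{2})+o(\e),
\label{local gap}
\end{equation}
uniformly for $w_{1},w_{2}\in W_{i}$ with $|w_{j}-w|\leqslant Lr$. If $i=1$, the
matrix $A(w)$ is symmetric and positive definite. In both cases
\begin{equation}
Z_{\e}(w):=\int_{\R^{d}}e^{-q_{w}(u)/\e}du
=(1+o(1))\frac{V_{\e}(\zeta(w))}{\sqrt{J_{X}(w)J_{Y}(w)}}.
\label{partition}
\end{equation}
\end{lemma}

\begin{proof}
Observe that $r=\e^{1/p}$ if $i=0$, while $r/\e^{1/2}$ has a positive limit if
$i=1$. Let $u=w_{1}-w_{2}$ and fix an integer $n$. Since $w$ is a density point,
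there are $v_{0}=w_{1},v_{1},\ldots,v_{n}=w_{2}$ in $W_{i}$ with
$v_{j}=w_{1}-ju/n+o(r)$. By Lemma \ref{Lemma Minty},
\begin{equation}
0\leqslant\sum_{j=0}^{n-1}E(v_{j},v_{j+1})\leqslant
C_{w,L}\,n^{1-\min(p,2)}\e+o(\e).
\label{chain}
\end{equation}

Let $i=0$. For $v,v'\in W_{0}$ we have $b(v'/2)=-a(v'/2)$, so that
\[
E(v,v')-q_{w}(v-v')=a(v'/2)-a(v/2).
\]
This expression is additive along the chain, and $\sum_{j}q_{w}(v_{j}-v_{j+1})$
also satisfies the bound in (\ref{chain}). Letting $\e\rightarrow0$ and then
$n\rightarrow+\infty$, we obtain (\ref{local gap}).

Let $i=1$, and let $v,v',v''\in W_{1}$ be at distance $O(r)$ from $w$. We have
$E(v',v')=0$, and the potentials cancel in
$E(v,v'')-E(v,v')-E(v',v'')+E(v',v')$. Taylor's formula for $\Phi$ at
$\zeta(w)\neq0$ gives
\begin{equation}
E(v,v'')=E(v,v')+E(v',v'')+A(w)(v-v')\cdot(v'-v'')+o(\e).
\label{cocycle}
\end{equation}
Use this with $(v,v',v'')=(v_{0},v_{j},v_{j+1})$ and sum over $j$. Then
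\[
E(w_{1},w_{2})=\sum_{j=0}^{n-1}E(v_{j},v_{j+1})
+\frac{n-1}{2n}A(w)u\cdot u+o(\e),
\]
and (\ref{local gap}) follows as before. Now fix $u,u'\in\R^{d}$, and insert
(\ref{local gap}) into (\ref{cocycle}) with $v-v'=ru+o(r)$ and
$v'-v''=ru'+o(r)$. This gives
\[
\tfrac{1}{2}\left(A(w)u\cdot u'+A(w)u'\cdot u\right)=A(w)u\cdot u',
\]
so $A(w)$ is symmetric. It is non-negative because $E\geqslant0$, and it is
invertible.

If $i=1$, then $\det A=J_{X}J_{Y}\det\nabla^{2}\Phi(\zeta)$, and
(\ref{partition}) follows from Lemma \ref{Lemma cost}. If $i=0$, then
$Z_{\e}(w)=2^{d}V_{\e}(0)$ and $J_{X}=J_{Y}=2^{-d}$.
\end{proof}

\section{Proofs of the results}

Let
\[
\mathcal{M}_{\e}=-\int\log V_{\e}(\zeta)\,d\theta
-\frac{1}{2}\left(\Ent(\mu)+\Ent(\nu)\right).
\]
By (\ref{functional}), Theorem \ref{Theorem A} states that
$\min\mathcal{F}_{\e}=\mathcal{M}_{\e}+o(1)$.

For every large $M$ we use Lusin's theorem to choose a compact set
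$G=G_{M}\subset W$ with the following properties. The functions $\chi_{W_{0}}$,
$\nabla\zeta$, $f(X)$, $g(Y)$, $a(X)$, $b(Y)$ are continuous on $G$,
\begin{equation}
f(X)\leqslant M\rho(X)^{2},\qquad g(Y)\leqslant M\rho(Y)^{2}\qquad\text{on }G,
\label{bounded}
\end{equation}
and $\delta=1-\theta(G)$ satisfies $\delta\log M\rightarrow0$ as
$M\rightarrow+\infty$. The last requirement can be met because
$\log(f/\rho^{2})\in L^{1}(\mu)$ and $\log(g/\rho^{2})\in L^{1}(\nu)$. Note that
$G\cap W_{0}$ and $G\cap W_{1}$ are disjoint compact sets, and that $X$ and $Y$
are homeomorphisms of $G$ onto its images.

We write $o_{M}(1)$ for a quantity that does not depend on $\e$ and tends to $0$ as
$M\rightarrow+\infty$. The symbol $o(1)$ refers to $\e\rightarrow0$ with $M$ fixed.

\begin{proof}
[Proof of Theorem \ref{Theorem A}, lower bound]Let $F_{1}$ and $F_{2}$ be
non-negative functions with $\log F_{1}\in L^{1}(\mu)$ and
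$\log F_{2}\in L^{1}(\nu)$. By Jensen's inequality every plan satisfies
\begin{equation}
\mathcal{F}_{\e}(\gamma)\geqslant\int\log\frac{F_{1}}{f}\,d\mu
+\int\log\frac{F_{2}}{g}\,d\nu-\log I_{\e},
\label{Gibbs}
\end{equation}
where
\[
I_{\e}=\iint e^{-D(x,y)/\e}F_{1}(x)F_{2}(y)\,dxdy.
\]
Let $u_{1}=\sqrt{f}$ on $X(G)$ and $u_{1}=M^{-d-1}\rho$ elsewhere. We take
$F_{1}=0$ outside $X(W)$, and on $X(W)$,
\[
F_{1}(x)=u_{1}(x)\,V_{\e}(x-T(x))^{-1/2}
\min\left(1,\frac{M}{\Lambda_{\e}(x)}\right)^{d/2}.
\]
We define $u_{2}$ and $F_{2}$ in the same way, interchanging $x$ and $y$. By Lemma
\ref{Lemma scale} and since $\delta\log M\rightarrow0$,
\begin{equation}
\int\log\frac{F_{1}}{f}\,d\mu+\int\log\frac{F_{2}}{g}\,d\nu
\geqslant\mathcal{M}_{\e}-o_{M}(1).
\label{linear part}
\end{equation}
By the definition of $\Lambda_{\e}$, and since $V_{\e}\approx r_{\e}^{d}$,
\begin{equation}
e^{-D/\e}F_{1}(x)F_{2}(y)\leqslant
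CM^{d}u_{1}(x)u_{2}(y)\,r_{\e}(x-y)^{-d}e^{-D/(2\e)}.
\label{domination}
\end{equation}

We compute $I_{\e}$ in the coordinates $(w,z)$, where $dxdy=2^{-d}dwdz$. Observe
that $\rho(x)\rho(y)\leqslant\rho(w)$. By (\ref{bounded}), outside
$X(G)\times Y(G)$ we have $u_{1}u_{2}\leqslant M^{-d-1/2}\rho(w)$. So by
(\ref{domination}) and point 2) of Lemma \ref{Lemma Minty}, this region
contributes at most $CM^{-1/2}$ to $I_{\e}$.

Write the contribution of $X(G)\times Y(G)$ as $\int P_{\e}(w)\,dw$, where $P_{\e}$
is the integral in $z$. In the same way $P_{\e}\leqslant C_{M}\rho$. We claim that
for every $w$,
\begin{equation}
\limsup_{\e\rightarrow0}P_{\e}(w)\leqslant\theta(w)\chi_{G}(w).
\label{claim}
\end{equation}

Let $w\notin G$. The compact set
$\{(w_{1},w_{2})\in G\times G:X(w_{1})+Y(w_{2})=w\}$ does not meet the diagonal.
The function $E$ is continuous on $G\times G$ and vanishes only on the diagonal.
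Hence $D\geqslant c_{M,w}>0$ on the domain of integration, and (\ref{domination})
with Lemma \ref{Lemma Minty} gives $P_{\e}(w)\rightarrow0$.

Let $w\in G$ and $r=r_{\e}(\zeta(w))$, and substitute $z=\zeta(w)+rh$. The
integrand in $h$ is at most $C_{M}e^{-c|h|}$, again by (\ref{domination}) and Lemma
\ref{Lemma Minty}. Fix $h$, and consider the values of $\e$ for which
\[
X(w)+rh/2=X(w_{1}),\qquad Y(w)-rh/2=Y(w_{2})
\]
with $w_{1},w_{2}\in G$. For the other values the integrand vanishes. The points
$w_{1},w_{2}$ tend to $w$, so they eventually lie in the same set $W_{i}$ as $w$.
Since $\nabla X(w)$ and $\nabla Y(w)$ are invertible and their sum is $I$, we have
$w_{j}-w=O(r)$ and
\[
w_{1}-w_{2}=rBh+o(r),\qquad
B=\tfrac{1}{2}\left(\nabla X^{-1}+\nabla Y^{-1}\right)
=\tfrac{1}{2}\nabla X^{-1}\nabla Y^{-1}.
\]
By Lemma \ref{Lemma blowup}, $D=q_{w}(rBh)+o(\e)$. By continuity on $G$ and point
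4) of Lemma \ref{Lemma cost},
\[
F_{1}F_{2}\leqslant(1+o(1))\frac{\sqrt{f(X(w))g(Y(w))}}{V_{\e}(\zeta(w))}.
\]
Since $|\det B|^{-1}=2^{d}J_{X}J_{Y}$, dominated convergence, (\ref{partition}) and
(\ref{jacobian}) give
\[
P_{\e}(w)\leqslant\frac{\sqrt{f(X)g(Y)}}{V_{\e}(\zeta)}J_{X}J_{Y}Z_{\e}(w)+o(1)
=\theta(w)+o(1).
\]
This proves (\ref{claim}).

By Fatou's lemma $\limsup I_{\e}\leqslant1+CM^{-1/2}$. We insert this and
(\ref{linear part}) into (\ref{Gibbs}) and let $M\rightarrow+\infty$. The result is
\[
\liminf_{\e\rightarrow0}\left(\min\mathcal{F}_{\e}-\mathcal{M}_{\e}\right)\geqslant0.
\qedhere
\]
\end{proof}

\begin{proof}
[Proof of Theorem \ref{Theorem A}, upper bound]We construct a symmetric density
$\kappa=\kappa_{1}+\kappa_{2}$ on $W\times W$ with marginals $\theta$. Its image
$\gamma^{M}_{\e}$ under $(w,w')\mapsto(X(w),Y(w'))$ has marginals $\mu$ and $\nu$.
Since relative entropy does not increase under maps,
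\[
\mathcal{F}_{\e}(\gamma^{M}_{\e})\leqslant\mathcal{G}(\kappa):=
\iint\left(\frac{E(w,w')}{\e}
+\log\frac{\kappa(w,w')}{\theta(w)\theta(w')}\right)\kappa(w,w')\,dwdw'.
\]

For $w\in G$ let
\[
k(w,w')=\frac{\theta(w)}{Z_{\e}(w)}e^{-q_{w}(w-w')/\e}.
\]
Let $\kappa_{1}(w,w')=\min(k(w,w'),k(w',w))$ on $G\times G$, and $\kappa_{1}=0$
elsewhere. This function is symmetric, and its marginal $\theta_{1}$ is at most
$\theta\chi_{G}$.

Substitute $w'=w-rh$, with $r=r_{\e}(\zeta(w))$. The matrix $A$ is continuous and
positive definite on $G\cap W_{1}$, so that
$r^{d}k(w,w')\leqslant C_{M}e^{-c_{M}|h|}$. If $w$ is a density point of $G$, then
$w'\in G$ for all $h$ in a given ball, except for a set of measure $o(1)$. For
such $h$ we have $k(w',w)/k(w,w')\rightarrow1$, by continuity and because $q_{w}$
is even. Hence
\begin{equation}
\int_{G}\int_{\R^{d}}(k-\kappa_{1})\,dw'dw\longrightarrow0,
\label{close}
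\end{equation}
and $\theta_{1}\rightarrow\theta\chi_{G}$ in $L^{1}$.

On $G\times G$ we have
\[
\frac{E}{\e}+\log\frac{\kappa_{1}}{\theta(w)\theta(w')}\leqslant
-\log V_{\e}(\zeta(w))-\frac{1}{2}\log\left(f(X(w))g(Y(w))\right)+R_{\e},
\]
where
\[
R_{\e}=\frac{E(w,w')-q_{w}(w-w')}{\e}
+\log\frac{V_{\e}(\zeta(w))\sqrt{f(X(w))g(Y(w))}}{Z_{\e}(w)\theta(w')}.
\]
By Lemmas \ref{Lemma cost} and \ref{Lemma Minty},
$|R_{\e}|\leqslant C_{M}(1+|h|)^{p+2}$. By Lemma \ref{Lemma blowup} and
(\ref{jacobian}), $R_{\e}\rightarrow0$ for fixed $w$ and $h$, along the values of
$\e$ with $w'\in G$. So by dominated convergence
\begin{equation}
\mathcal{G}(\kappa_{1})\leqslant-\int\log V_{\e}(\zeta)\,\theta_{1}\,dw
-\frac{1}{2}\left(\Ent(\mu)+\Ent(\nu)\right)+o_{M}(1)+o(1).
\label{first part}
\end{equation}

It remains to couple $\theta_{2}=\theta-\theta_{1}$ with itself. Its mass
$\delta_{\e}$ tends to $\delta$. Consider the maximal dyadic cubes $Q$ whose side
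is at most $\inf_{Q}r_{\e}(\zeta)$. They form a partition of $\R^{d}$. Since
$r_{\e}(\zeta)$ is uniformly Lipschitz, the side of $Q$ is
$\approx r_{\e}(\zeta(w))$ for every $w\in Q$. In particular it is at most
$C(1+|w|)$, and therefore
\[
\rho(Q):=\int_{Q}\rho\geqslant cV_{\e}(\zeta(w))\rho(w)\qquad(w\in Q).
\]
Let $m_{Q}=\int_{Q}\theta_{2}$ and, omitting the cubes with $m_{Q}=0$,
\[
\kappa_{2}(w,w')=\sum_{Q}m_{Q}^{-1}\theta_{2}(w)\theta_{2}(w')
\chi_{Q}(w)\chi_{Q}(w').
\]
By Lemmas \ref{Lemma cost} and \ref{Lemma Minty}, $E\leqslant C\e$ wherever
$\kappa_{2}>0$. Using $\theta_{2}\leqslant\theta$ and then Jensen's inequality, we get
\begin{align*}
\mathcal{G}(\kappa_{2}) & \leqslant C\delta_{\e}
+\sum_{Q}m_{Q}\log\frac{\rho(Q)}{m_{Q}}-\sum_{Q}m_{Q}\log\rho(Q)\\
& \leqslant\delta_{\e}\log\frac{C}{\delta_{\e}}
-\int\log\rho\;\theta_{2}\,dw-\int\log V_{\e}(\zeta)\,\theta_{2}\,dw.
\end{align*}
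Since $\log\rho\in L^{1}(\theta)$, the first two terms in the last line are
$o_{M}(1)+o(1)$.

Finally, by the convexity of $t\log t$,
\[
\mathcal{G}(\kappa)\leqslant\mathcal{G}(\kappa_{1})+\mathcal{G}(\kappa_{2})
-\delta_{\e}\log\delta_{\e}-(1-\delta_{\e})\log(1-\delta_{\e}).
\]
The integrals of $\log V_{\e}(\zeta)$ against $\theta_{1}$ and $\theta_{2}$ add up
exactly to the one in $\mathcal{M}_{\e}$. So (\ref{first part}) gives
\begin{equation}
\mathcal{F}_{\e}(\gamma^{M}_{\e})\leqslant\mathcal{M}_{\e}+o_{M}(1)+o(1).
\label{recovery}
\end{equation}
Letting $\e\rightarrow0$ and then $M\rightarrow+\infty$ completes the proof.
\end{proof}

\begin{proof}
[Proof of Corollary \ref{Corollary}]Formula (\ref{size V}) is point 4) of Lemma
\ref{Lemma cost}. It shows that $-\log V_{\e}(z)/\log(1/\e)$ tends to $d/2$ if
$z\neq0$ and to $d/p$ if $z=0$. For $\e<1/2$ this ratio is bounded in absolute
value by $C\log(2+|z|)$. So 1) follows by dominated convergence.

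Let $\Phi(z)=|z|^{p}$. Then
\[
V_{\e}(0)=\e^{d/p}\omega_{d}\,\Gamma(1+d/p),\qquad
\det\nabla^{2}\Phi(z)=p^{d}(p-1)|z|^{d(p-2)}.
\]
For $z\neq0$, (\ref{size V}) gives
$|\log(\e^{-d/2}V_{\e}(z))|\leqslant C(1+|\log|z||)$. So 2) follows from Lemma
\ref{Lemma cost} and dominated convergence.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{Theorem B}]Let $S_{\e}=\e^{-1}\int D\,d\gamma_{\e}$. For
every $t>0$,
\[
\min\mathcal{F}_{t\e}\leqslant\mathcal{F}_{t\e}(\gamma_{\e})
=\min\mathcal{F}_{\e}+\left(t^{-1}-1\right)S_{\e}.
\]
For fixed $t$ the function $\log(V_{t\e}/V_{\e})$ is uniformly bounded. It tends to
$(d/2)\log t$ for $z\neq0$, and by homogeneity it equals $(d/p)\log t$ for $z=0$.
Hence Theorem \ref{Theorem A} gives
\[
\left(t^{-1}-1\right)S_{\e}\geqslant-\alpha\log t+o(1).
\]
Letting $t$ tend to $1$ from either side, we find $S_{\e}\rightarrow\alpha$. This is
point 1).

For point 2), let $\gamma=\gamma^{M}_{\e}$ and
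$\bar{\gamma}=(\gamma+\gamma_{\e})/2$. Since
$\mathcal{F}_{\e}(\bar{\gamma})\geqslant\mathcal{F}_{\e}(\gamma_{\e})$, Pinsker's
inequality gives
\begin{align*}
\mathcal{F}_{\e}(\gamma)-\mathcal{F}_{\e}(\gamma_{\e})
& \geqslant\mathcal{F}_{\e}(\gamma)+\mathcal{F}_{\e}(\gamma_{\e})
-2\mathcal{F}_{\e}(\bar{\gamma})\\
& =\KL(\gamma|\bar{\gamma})+\KL(\gamma_{\e}|\bar{\gamma})
\geqslant\tfrac{1}{4}\|\gamma-\gamma_{\e}\|_{1}^{2}.
\end{align*}
By (\ref{recovery}) and Theorem \ref{Theorem A}, the left-hand side is at most
$o_{M}(1)+o(1)$. Together with (\ref{close}), this shows that $\gamma_{\e}$ is within
$o_{M}(1)+o(1)$, in total variation, of the law of $(X(w),Y(w-u))$. Here $w$ has law
$\theta$ and, given $w$, the vector $u$ has density $e^{-q_{w}/\e}/Z_{\e}(w)$. This
law does not depend on $M$, so the distance tends to $0$.

For $x=X(w)$ and $y=Y(w-u)$ we have
\[
y-T(x)=-\nabla Y(w)u+o(|u|).
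\]
If $w\in W_{0}$, then $\nabla Y=I/2$, and $-\e^{-1/p}u/2$ has density proportional
to $e^{-\Phi}$. If $w\in W_{1}$, then $-\e^{-1/2}\nabla Y(w)u$ is a centered
Gaussian with covariance
\[
\nabla Y\,A^{-1}\,\nabla Y^{T}
=\nabla Y\,\nabla X^{-1}\left[\nabla^{2}\Phi(\zeta)\right]^{-1}.
\]
Since $T(X)=Y$ on $W$, the matrix $\nabla Y\,\nabla X^{-1}$ is the approximate
differential of $T$ at $X(w)$, for almost every $w\in W$. This proves point 2).
\end{proof}

\end{document}
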